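\documentclass[12pt,reqno]{amsproc}

\usepackage[margin=.85in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[colorlinks,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{lemma*}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\N}{\mathscr{N}}
\newcommand{\HG}{\mathbf{H}}
\newcommand{\Con}{\mathbf{Con}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\vv}{\mathrm{v}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{A Short Proof of the Sampling Theorem for the Conley Index}
\author{Claude}
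\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Yim and Nanda showed that the Conley index of an isolated critical set of a smooth function on a closed submanifold of Euclidean space can be recovered, with high probability, from finitely many random points of an explicit index pair. We give a short proof of their theorem, with the same index pair, density threshold and range of radii. The reach is bounded by the convexity of a Lagrangian. The volume of small balls is bounded by shrinking one convex set in each tangent space, so that interior points, faces and corners need no separate treatment.
\end{abstract}

\maketitle

\section*{Introduction}

A random sample can misrepresent the topology of a space in two ways. If the space folds back close to itself, then balls around the sample points bridge gaps which ought to stay open. If the space is very thin somewhere, then the sample may miss that part altogether. A sampling theorem therefore needs two geometric estimates, one from the outside and one from the inside. For the spaces which arise in the Conley theory of gradient flows, we show that each estimate takes only a few lines.

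\subsection*{The Conley Index}
Let $f:M\to\R$ be a smooth function on a closed $m$-dimensional submanifold $M\subset\R^d$, and let $S$ be a compact, connected, isolated critical set of $f$. An \emph{index pair} for $S$ consists of a compact neighbourhood $N$ and a subset $N_-$ through which the gradient flow leaves $N$. The relative homology $\HG_\bullet(N,N_-)$ depends only on $S$ and the flow, and is called the \textbf{Conley index} \cite{conley}. At a nondegenerate critical point it is concentrated in one degree, which is the Morse index.

\subsection*{Topological Inference}
Niyogi, Smale and Weinberger \cite{nsw} recovered the homology of a submanifold from the union $\X^\epsilon$ of the $\epsilon$-balls around a random sample $\X$. Their outer estimate is a lower bound on Federer's \emph{reach} \cite{federer}, and their inner estimate is a lower bound on the volume of small balls. Wang and Wang \cite{wang} extended the method to manifolds with boundary. Yim and Nanda \cite{yn} extended it to an index pair $(\N,\N_-)$ of their own construction, whose members have corners.

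\subsection*{This Paper}
We reprove the main theorem of \cite{yn}. Its precise form is given in Proposition \ref{prop:dense} and Theorem \ref{thm:random}.

\begin{theorem*}[A]
Let $\X\subset\N$ be finite, and put $\X_-=\X\cap\N_-$. There are explicit thresholds $t_1$ and $t_2$ with the following properties.
\begin{enumerate}
\item If $\X$ and $\X_-$ are $\delta$-dense in $\N$ and $\N_-$ for some $\delta<t_1$, then $\HG_\bullet(\X^\epsilon,\X_-^\epsilon)$ is the Conley index of $S$ for all $\epsilon$ in an explicit open interval.
\item If $\X$ consists of at least $t_2=t_2(\delta,\kappa)$ independent uniform points of $\N$, then this density is achieved with probability greater than $1-\kappa$.
\item The thresholds are determined by the reach $\tau$ of $M$, the values and gradients of $f$ and of an auxiliary function $g$ on an isolating neighbourhood, and bounds on the Hessians of $f$ and $g$.
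\end{enumerate}
\end{theorem*}

Both $\N$ and $\N_-$ are \emph{regular intersections}: they are cut out of $M$ by transverse constraints $f_i\le0$ or $f_i=0$. Let $\mu$ measure the transversality and let $\Lambda$ bound the Hessians. The outer estimate is Lemma (B) of \cite{yn}.

\begin{lemma*}[B]
If at most $k$ constraints vanish at any one point of a regular intersection, then its reach is at least $(1/\tau+\sqrt k\,\Lambda/\mu)^{-1}$.
\end{lemma*}

The main simplification is in the inner estimate. In \cite{yn} it is obtained by embedding pieces of $M$ in tangent planes, importing the boundary estimate of \cite{wang}, bounding a ``bottleneck thickness'' between faces, and treating corners separately. We replace each constraint by its quadratic Taylor majorant at a point $p$. The majorants cut out a convex set $C_p\subset T_pM$ with the origin in its closure, and the exponential map sends $C_p$ into the intersection. Shrinking $C_p$ towards the origin then gives a volume bound at every scale, for any number of inequalities.

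No result of \cite{yn} is assumed. Apart from textbook material and the well-definedness of the Conley index, we quote three facts about the manifold $M$ itself, which are listed in Section \ref{sec:facts}.

\subsection*{Related Work}
The index pair and its verification are those of \cite{yn}, which builds on Milnor \cite{milnor} and on Gromoll and Meyer \cite{gm}. Our proof of Lemma (B) condenses \cite[Propositions 3.14 and 3.15]{yn}, where multipliers and expansions along geodesics already appear, into the usual sufficiency argument for a convex Lagrangian. Estimates of this kind for sublevel sets in Euclidean space go back at least to Vial \cite{vial}. The nearest point retraction and the covering argument come from \cite{nsw}, and our check of the former rearranges the computation in \cite[Lemma 3.19]{yn}. Attali et al.\ \cite{attali} obtain the optimal density threshold for sets of known reach. The sets $C_p$ are a Riemannian version of the \emph{moving balls} used in optimisation by Auslender, Shefi and Teboulle \cite{ast}; what is added here is their use as a volume estimate.

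\subsection*{Outline}
Section \ref{sec:prelim} fixes definitions and Section \ref{sec:pair} describes the index pair. Section \ref{sec:geom} proves Lemma (B), and Section \ref{sec:infer} completes the proof of Theorem (A). Section \ref{sec:closed} is not needed for that proof. It shows that the particular volume formula of \cite[Theorem 4.5]{yn} also follows from our method.

\section{Background on the Conley Index}\label{sec:prelim}

Throughout, $M\subset\R^d$ is a smooth compact submanifold without boundary, of dimension $m\geq1$, with the induced metric. Gradients $\nabla$, Hessians $H$ and volumes $\vol$ are Riemannian, and $\sigma:\R\times M\to M$ is the flow of $-\nabla f$. A compact set $K\subset M$ is an \emph{isolating neighbourhood} of $S$ if
\[
S=\{x\in M:\sigma(\R,x)\subset K\}\subset\operatorname{int}K .
\]

\begin{definition}
Compact sets $N_-\subset N\subset M$ form an \textbf{index pair} for $S$ if:
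\begin{enumerate}[label=\textbf{(IP\arabic*)}]
\item the closure of $N\setminus N_-$ is an isolating neighbourhood of $S$;
\item a forward orbit starting in $N_-$ stays in $N_-$ for as long as it stays in $N$;
\item a forward orbit starting in $N$ which leaves $N$ meets $N_-$ before doing so.
\end{enumerate}
The \textbf{Conley index} is $\Con_\bullet(S)=\HG_\bullet(N,N_-)$. Up to isomorphism it is independent of the index pair \cite[Section III.5]{conley}.
\end{definition}

We fix a compact connected set $S$ of critical points with isolating neighbourhood $K$, normalised so that $f(S)=0$. Critical points are fixed by the flow, so $K$ contains none outside $S$.

\section{Constructing the Index Pair}\label{sec:pair}

The construction in \cite{yn} starts from the following data.

\begin{assumption}\label{ass}
We are given a smooth function $g$ on $K$, and numbers $r_0<r_1$, $q_0>0$, $\alpha$, $s$ and $r$, such that:
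\begin{enumerate}[label=\textbf{(G\arabic*)}]
\item $S\subset\{g<r_0\}$ and $\{g\le r_1\}\subset\operatorname{int}K$;
\item $2q_0\norm{\nabla g}<(r_1-r_0)\norm{\nabla f}$ on $\{r_0\le g\le r_1\}$;
\item $0<\alpha\le q_0/2$ and $(r_0+r_1)/2<s\le r<r_1$, and both $(\alpha,r)$ and $(\alpha,s)$ are regular values of $(f,g)$.
\end{enumerate}
\end{assumption}

Such data always exist. Take $g=\norm{\nabla f}^2$ and $0<r_0<r_1<\min_{\partial K}g$, then take $q_0$ small, and then apply Sard's theorem.

Let $q:\R\to[0,q_0]$ be the smooth step function which equals $q_0$ for $t\le r_0$, vanishes for $t\ge r_1$, and in between is given by
\[
q(t)=\frac{q_0}{1+e^{u}},\qquad u=\frac{r_1-r_0}{r_1-t}-\frac{r_1-r_0}{t-r_0}.
\]
It equals $q_0/2$ at the midpoint, has $q'<0$ on $(r_0,r_1)$, and satisfies $|q'|\le 2q_0/(r_1-r_0)$.\footnote{Indeed $(r_1-r_0)u'=u^2+4+2\sqrt{4+u^2}\le 8+\frac32u^2$, while $|q'|=q_0u'/(2+2\cosh u)\le q_0u'/(4+u^2)$.} Put $h=f+q\circ g$ on $K$ and $h=f$ elsewhere; this is smooth by (G1). With $\beta=\alpha+q(r)$ and $\gamma=\alpha+q(s)$, define
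\[
\N=\{f\le\alpha,\ h\ge\beta\},\qquad \N_-=\{f\le\alpha,\ \beta\le h\le\gamma\}.
\]

\begin{theorem}\label{thm:pair}
The pair $(\N,\N_-)$ is an index pair for $S$, and $\N\subset K$.
\end{theorem}

\begin{proof}
On $\N$ we have $h-f\ge q(r)>0$, so $\N\subset K$. On $S$ we have $f=0<\alpha$ and $h=q_0>\gamma$. Hence $S$ lies in the open subset $\{f<\alpha,\ h>\gamma\}$ of $\N\setminus\N_-$. Since $K$ isolates $S$, this gives (IP1).

On $\{r_0\le g\le r_1\}$, the difference $\nabla h-\nabla f=q'(g)\nabla g$ is shorter than $\nabla f$ by (G2). Elsewhere it vanishes. Thus
\begin{equation}\label{eq:lyap}
\ip{\nabla f}{\nabla h}>0\quad\text{wherever }\nabla f\neq0,
\end{equation}
and neither $f$ nor $h$ increases along the flow. This gives (IP2). It also shows that an orbit can leave $\N$ only by passing through $\{f\le\alpha,\ h=\beta\}\subset\N_-$, which is (IP3).
\end{proof}

\section{The Shape of Regular Intersections}\label{sec:geom}

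The \textbf{reach} of a compact set $E\subset\R^d$ is the supremum of those $t$ for which every point at distance less than $t$ from $E$ has a unique nearest point in $E$. The reach $\tau$ of $M$ is positive and finite. We write $B_t(x)$ for an open Euclidean ball, and $\X^\epsilon=\bigcup_{a\in\X}B_\epsilon(a)$. A subset $\X\subset E$ is \emph{$\delta$-dense} if every point of $E$ is within distance $\delta$ of a point of $\X$.

\begin{definition}
Let $E\subset M$ be defined by finitely many constraints, each of the form $f_i\le0$ or $f_i=0$ with $f_i:M\to\R$ smooth. Let $A(p)=\{i:f_i(p)=0\}$ be the set of constraints \emph{active} at $p$. For $\mu>0$ and $\Lambda\ge0$, we call $E$ a \textbf{$(\mu,\Lambda)$-regular intersection} if:
\begin{enumerate}[label=\textbf{(R\arabic*)}]
\item $\norm{\sum_{i\in A(p)}\lambda_i\nabla_pf_i}\ge\mu\norm{\lambda}$ for all $p\in E$ and $\lambda\in\R^{A(p)}$;
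\item $\norm{Hf_i}\le\Lambda$ on $M$ for every $i$.
\end{enumerate}
\end{definition}

For the rest of this section $E$ is such a set, at most $k$ constraints are active at each of its points, and $\rho=\rho_k$ is defined by
\begin{equation}\label{eq:rho}
\frac1{\rho_k}=\frac1\tau+\sqrt k\,\frac\Lambda\mu .
\end{equation}

\subsection{Three Facts about the Manifold}\label{sec:facts}
Write $|U|$ for Lebesgue measure in a tangent space, and put $\chi(t)=1-t^2/(6\tau^2)$.
\begin{enumerate}[label=\textbf{(M\arabic*)}]
\item A unit speed geodesic $c$ of $M$ has acceleration $\norm{c''}\le1/\tau$ in $\R^d$ \cite[Proposition 6.1]{nsw}.
\item Two points of $M$ in a closed Euclidean ball of radius less than $\tau$ are joined by a geodesic of $M$ which stays in that ball \cite[Corollary 1]{blw}.
\item If $t\le\tau$ and $U$ is an open subset of $\{v\in T_pM:\norm v<t\}$, then $\vol(\exp_pU)\ge\chi(t)^m|U|$ \cite[Proposition A.1]{aamari}.
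\end{enumerate}
The last fact is Rauch's comparison theorem together with $(\sin x)/x\ge1-x^2/6$, since $M$ has sectional curvature at most $1/\tau^2$ and injectivity radius at least $\pi\tau$; see also \cite[Lemma 2.11]{ist}.

\subsection{The Outer Estimate}
Call $u\in\R^d$ \emph{normal} to $E$ at $p$ if its orthogonal projection to $T_pM$ has the form
\[
\sum_{i\in A(p)}\lambda_i\nabla_pf_i,\qquad\text{with }\lambda_i\ge0\text{ for each inequality constraint.}
\]
The active gradients are independent by (R1). The Lagrange multiplier rule \cite[Theorem 12.1]{nw}, applied in a chart, therefore says that $x-p$ is normal at $p$ whenever $p$ is a nearest point of $E$ to $x$.

\begin{lemma}\label{lem:outer}
If $u$ is normal to $E$ at $p$, then $2\rho\ip{u}{a-p}\le\norm u\,\norm{a-p}^2$ for all $a\in E$.
\end{lemma}

\begin{proof}
Suppose first that $R=\norm u<\rho$. Put $x=p+u$, and consider the Lagrangian
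\[
L(y)=\tfrac12\norm{y-x}^2+\sum_{i\in A(p)}\lambda_if_i(y),\qquad y\in M .
\]
Then $\nabla_pL=0$ and $L(p)=R^2/2$, and (R1) gives $\sum|\lambda_i|\le\sqrt k\,R/\mu$. If some $a\in E$ had $\norm{a-x}<R$, then (M2) would provide a unit speed geodesic $c$ from $p$ to $a$ with $\norm{c-x}\le R$. By (M1) and (R2),
\[
(L\circ c)''=1+\ip{c-x}{c''}+\sum\lambda_i(f_i\circ c)''\ \ge\ 1-\frac R\tau-\sqrt k\,\frac{\Lambda R}{\mu}\ =\ 1-\frac R\rho\ >\ 0 .
\]
Hence $L(a)\ge R^2/2$. But each $\lambda_if_i(a)\le0$, so $L(a)<R^2/2$, a contradiction.

We conclude that $\norm{a-p-u}\ge\norm u$, that is, $2\ip u{a-p}\le\norm{a-p}^2$. Positive multiples of normal vectors are normal, so we may rescale any nonzero $u$ and let its length increase to $\rho$.
\end{proof}

\begin{proof}[Proof of Lemma \textup{(B)}]
Let $p$ be a nearest point of $E$ to $x$, and let $T=\norm{x-p}$. Expanding the square and applying Lemma \ref{lem:outer} to $u=x-p$ gives Federer's inequality
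\begin{equation}\label{eq:fed}
\norm{x-a}^2\ \ge\ T^2+\Bigl(1-\frac T\rho\Bigr)\norm{a-p}^2\qquad\text{for all }a\in E .
\end{equation}
If $T<\rho$, then $p$ is the only nearest point.
\end{proof}

\subsection{Recovering the Homotopy Type}

\begin{lemma}\label{lem:retract}
If $\X\subset E$ is $\delta$-dense and $0<\delta<\epsilon-\epsilon^2/\rho$, then $\X^\epsilon$ deformation retracts onto $E$.
\end{lemma}

\begin{proof}
The hypothesis forces $\delta<\epsilon<\rho$. So $E\subset\X^\epsilon$, and each $x\in\X^\epsilon$ has a unique nearest point $p\in E$, at distance $T<\rho$. By uniqueness and compactness, $p$ depends continuously on $x$. It suffices to find one ball $B_\epsilon(a)$, with $a\in\X$, containing both $x$ and $p$, since we may then slide $x$ to $p$ along a straight line.

If $T\le\epsilon^2/\rho$, choose $a$ with $\norm{a-p}\le\delta$. Then $\norm{a-x}\le\delta+T<\epsilon$.

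If $T>\epsilon^2/\rho$, choose $a$ with $\norm{a-x}<\epsilon$. Then \eqref{eq:fed} gives
\[
(1-T/\rho)\norm{a-p}^2<\epsilon^2-T^2<(1-T/\rho)\,\epsilon^2,
\]
so $\norm{a-p}<\epsilon$.
\end{proof}

\section{Inferring the Index from Point Samples}\label{sec:infer}

We describe $\N$ by the constraints $f-\alpha\le0$ and $\beta-h\le0$. For $\N_-$ we add $h-\gamma\le0$ when $s<r$; when $s=r$ we instead make the second constraint an equality. In every case at most two constraints are active at a point.

\begin{lemma}\label{lem:regular}
Both $\N$ and $\N_-$ are $(\mu,\Lambda)$-regular intersections, where $\mu>0$ is the least singular value of the Jacobian of the active constraints, minimised over both sets, and
\[
\Lambda=\sup_M\norm{Hf}+\sup|q'|\,\sup_K\norm{Hg}+\sup|q''|\,\sup_K\norm{\nabla g}^2 .
\]
\end{lemma}

\begin{proof}
The chain rule gives (R2). A point of $\N$ with an active constraint lies in $K\setminus S$, so $\nabla f\ne0$ there, and $\nabla h\neq0$ by \eqref{eq:lyap}. If two constraints are active, then $f=\alpha$ and $h\in\{\beta,\gamma\}$, so $g\in\{r,s\}$. At such a point $q'(g)\ne0$, and (G3) shows that $\nabla f$ and $\nabla h=\nabla f+q'(g)\nabla g$ are independent. Each collection of constraints is active on a compact set, so $\mu>0$.
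\end{proof}

From now on $\rho=\rho_2$ for the index pair, with these or any other valid $\mu$ and $\Lambda$. The density threshold is $t_1=\rho/4$. If $\N_-$ is empty, all conditions on it are vacuous.

\begin{proposition}\label{prop:dense}
Let $0<\delta<\rho/4$. Suppose that $\X\subset\N$ is $\delta$-dense in $\N$, and that $\X_-=\X\cap\N_-$ is $\delta$-dense in $\N_-$. Then $\HG_\bullet(\X^\epsilon,\X_-^\epsilon)\cong\Con_\bullet(S)$ whenever
\[
\frac12-\sqrt{\frac14-\frac\delta\rho}\ <\ \frac\epsilon\rho\ <\ \frac12+\sqrt{\frac14-\frac\delta\rho}.
\]
\end{proposition}

\begin{proof}
The condition on $\epsilon$ says exactly that $\delta<\epsilon-\epsilon^2/\rho$. By Lemma \ref{lem:retract}, the inclusions $\N\subset\X^\epsilon$ and $\N_-\subset\X_-^\epsilon$ are homotopy equivalences. By the five lemma, the inclusion of pairs is a homology isomorphism. Now apply Theorem \ref{thm:pair}.
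\end{proof}

\subsection{Uniform Samples}
Let $E$ be a regular intersection defined by inequalities only, with $\rho$ as in \eqref{eq:rho}. For $p\in E$, set
\[
C_p=\Bigl\{v\in T_pM:\ \norm v<\rho\ \text{ and }\ f_i(p)+\ip{\nabla_pf_i}{v}+\frac\Lambda2\norm v^2<0\ \text{ for all }i\Bigr\},
\]
and let $W(E)=\inf_{p\in E}|C_p|$. When $\Lambda>0$, the set $C_p$ is an intersection of Euclidean balls, whose centres and radii are read off from the values and gradients of the $f_i$ at $p$.

\begin{theorem}\label{thm:random}
Suppose that $s<r$, and let $0<\delta<\rho/4$ and $0<\kappa<1$. Put $V=\vol(\N)$ and
\[
\psi(t)=\min\{W(\N),W(\N_-)\}\,\Bigl(\frac{\chi(t)\,t}{\rho}\Bigr)^m .
\]
Then $\psi>0$ on $(0,\rho]$. If $\X$ consists of
\[
n\ \ge\ t_2:=\frac{V}{\psi(\delta/2)}\,\log\frac{2V}{\kappa\,\psi(\delta/4)}
\]
independent uniform points of $\N$, then the hypotheses of Proposition \ref{prop:dense} hold with probability greater than $1-\kappa$.
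\end{theorem}

The proof rests on two lemmas about the quantity
\[
\vv_E(t)=\inf_{p\in E}\vol\bigl(E\cap B_t(p)\bigr).
\]

\subsection{The Inner Estimate}

\begin{lemma}\label{lem:inner}
We have $W(E)>0$, and $\vv_E(t)\ge W(E)\,(\chi(t)\,t/\rho)^m$ for $0<t\le\rho$.
\end{lemma}

\begin{proof}
Taylor's theorem along a geodesic gives
\begin{equation}\label{eq:taylor}
f_i(\exp_pv)\le f_i(p)+\ip{\nabla_pf_i}v+\frac\Lambda2\norm v^2 ,
\end{equation}
so $\exp_p(C_p)\subset E$. The right side of \eqref{eq:taylor} is convex in $v$ and nonpositive at $v=0$, so $(t/\rho)C_p\subset C_p$. Since $\norm{\exp_pv-p}\le\norm v$, the exponential map sends $(t/\rho)C_p$ into $E\cap B_t(p)$. The volume bound now follows from (M3).

By (R1), there is a vector $v$ with $\ip{\nabla_pf_i}v=-1$ for all $i\in A(p)$, and its small positive multiples lie in $C_p$. So $C_p$ is nonempty and open, and contains a closed ball. In a local orthonormal frame, the same ball lies in $C_{p'}$ for all $p'\in E$ near $p$, because the defining inequalities are strict. Compactness of $E$ gives $W(E)>0$.
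\end{proof}

\subsection{From Volume to Density}

\begin{lemma}\label{lem:cover}
Let $E\subset D\subset M$ be nonempty compact sets with $\vv_E(\delta/4)>0$, and let $\X$ consist of $n\ge1$ independent uniform points of $D$. The probability that $\X\cap E$ is not $\delta$-dense in $E$ is less than
\[
\frac{\vol E}{\vv_E(\delta/4)}\,\exp\Bigl(-\frac{n\,\vv_E(\delta/2)}{\vol D}\Bigr).
\]
\end{lemma}

\begin{proof}
Choose a maximal set $P\subset E$ whose points are at mutual distance at least $\delta/2$. The balls $B_{\delta/4}(p)$, for $p\in P$, are disjoint, so $\#P\le\vol(E)/\vv_E(\delta/4)$. The sets $E\cap B_{\delta/2}(p)$ cover $E$, so $\X\cap E$ is $\delta$-dense if it meets all of them. Each is missed with probability at most $(1-\vv_E(\delta/2)/\vol D)^n$. Sum over $P$, and use $1-x<e^{-x}$ for $x>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:random}]
Since $s<r$, both $\N$ and $\N_-$ are defined by inequalities only. Lemma \ref{lem:inner} gives $\vv_E\ge\psi>0$ on $(0,\rho]$ for each of them. By Lemma \ref{lem:cover} with $D=\N$, each of the two density conditions fails with probability less than $\kappa/2$.
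\end{proof}

\begin{proof}[Proof of Theorem \textup{(A)}]
Parts (1) and (2) are Proposition \ref{prop:dense} and Theorem \ref{thm:random}. For part (3), the thresholds are explicit functions of $\tau$, $\Lambda$, $\mu$, $V$, $W(\N)$ and $W(\N_-)$, once $m$, $\delta$ and $\kappa$ are fixed. Lemma \ref{lem:regular} expresses $\Lambda$ through the Hessian bounds and $\nabla g$. Given $\tau$ and $\Lambda$, the other four numbers are defined by the values and gradients of $f$ and $g$ on $\N\subset K$.
\end{proof}

\begin{remark}
Three details of \cite{yn} need a comment.
\begin{enumerate}
\item The inequality (G2) is stated there in weak form, but is used in strict form in the proof of \cite[Lemma 2.7]{yn}. Our proofs also work with the weak form, provided that $\nabla h\neq0$ on $\N\cap h^{-1}\{\beta,\gamma\}$. Without this proviso no positive $\mu$ exists.
\item The condition $s<r$ is implicit in the probabilistic statement there. If $s=r$, then $\N_-$ has volume zero, and a uniform sample of $\N$ almost surely misses it.
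\item The ratio $\Lambda/\mu$ is inverted in the statement of \cite[Proposition 4.2]{yn}. We have followed its proof.
\end{enumerate}
\end{remark}

\section{A Closed Form for Two Constraints}\label{sec:closed}

Any lower bound on $\vv_E$ can be inserted into Lemma \ref{lem:cover}. To show that nothing quantitative in \cite{yn} is lost, we derive a bound at least as strong as the one in \cite[Theorem 4.5]{yn}.

Let $E=\{f_1\le0,\ f_2\le0\}$ be $(\mu,\Lambda)$-regular, with nonempty corner set $Z=\{f_1=f_2=0\}$. Let $\phi<\pi$ be the largest angle between $\nabla f_1$ and $\nabla f_2$ on $Z$.\footnote{This is how the angle $\phi_{12}$ of \cite{yn} must be read, since the thinnest corner is the one where the gradients are most nearly opposite.} Define
\[
\mathcal L(t,R)=\Bigl|\Bigl\{v\in\R^m:\ \norm v<t,\ \ \norm v^2<2R\bigl(v_1\cos\tfrac\phi2-|v_2|\sin\tfrac\phi2\bigr)\Bigr\}\Bigr| .
\]
The set being measured is the part within distance $t$ of the origin of a lens, formed by two balls of radius $R$ whose boundaries pass through the origin with inward normals at angle $\phi$. It grows with $t$ and $R$, and shrinks as $\phi$ grows. Put $F=f_1f_2$ and $\Lambda_F=\sup_M\norm{HF}$, and for $t>0$ set
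\[
\mu_F=\inf\{\norm{\nabla_bF}:\ b\in E,\ F(b)=0,\ \operatorname{dist}(b,Z)\ge t/2\},\qquad \eta=\min\{t/2,\ \mu_F/\Lambda_F\}.
\]
Compactness and (R1) show that $\eta>0$.

\begin{proposition}
For $0<t\le\rho_2$ we have $\vv_E(t)\ge\mathcal L(\eta/2,\rho_1)$.
\end{proposition}

The bound in \cite{yn} is $\mathcal L(\tfrac12\bar\eta\cos\theta,\rho_1)$, where $\bar\eta=\min\{t/2,(1/\tau+\Lambda_F/\mu_F)^{-1}\}\le\eta$ and $\sin\theta=\bar\eta/(4\tau)$. It follows by monotonicity.

\begin{proof}
Write $\chi=\chi(t)\ge5/6$, and note that $\chi t/3\ge t/4\ge\eta/2$. Fix $p\in E$, and let $b$ be a nearest point to $p$ in $E\cap\{F=0\}$, say with $f_1(b)=0$. In each of three cases we map an open subset of a tangent space into $E\cap B_t(p)$ and apply (M3).

Suppose that $\norm{p-b}\ge t/3$. The image under $\exp_p$ of the open ball of radius $t/3$ is connected and misses the boundary of $E$, so it lies in $E$. Its volume is at least that of a Euclidean ball of radius $\chi t/3\ge\eta/2$, which suffices.

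Suppose that $\norm{p-b}<t/3$ and $\operatorname{dist}(b,Z)\ge t/2$. Let $U\subset T_bM$ be the open ball of radius $R=\min\{t/3,\mu_F/\Lambda_F\}$ centred at $R\,\nabla_bF/\norm{\nabla_bF}$. For $v\in U$,
\[
F(\exp_bv)\ge\ip{\nabla_bF}v-\tfrac12\Lambda_F\norm v^2>0 .
\]
So $f_1$ and $f_2$ have a common, constant sign on $\exp_bU$, and this sign is negative because $f_2(b)<0$. Thus $\exp_bU\subset E\cap B_t(p)$, and $\chi R\ge\eta/2$ again suffices.

Suppose finally that $\norm{p-b}<t/3$ and $\norm{z-b}<t/2$ for some $z\in Z$. We claim that $z$ can be chosen with $\norm{p-z}<2t/3$. If $b\in Z$, take $z=b$. Otherwise $p-b$ is normal at $b$ to the regular intersection $\{f_1=0,\ f_2\le0\}$. Only the equality is active at $b$, so $b-p$ is normal too. Lemma \ref{lem:outer} then gives
\[
\norm{p-z}^2\le\norm{p-b}^2+\Bigl(1+\frac{\norm{p-b}}{\rho_2}\Bigr)\norm{z-b}^2<\frac{t^2}9+\frac43\cdot\frac{t^2}4=\frac{4t^2}9 ,
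\]
as claimed. Hence $B_{t/3}(z)\subset B_t(p)$. By \eqref{eq:taylor} and (R1), $\exp_z$ maps into $E$ the lens formed by the two open balls of radius $\mu/\Lambda$ centred at $-(\mu/\Lambda)\nabla_zf_i/\norm{\nabla_zf_i}$. Therefore
\[
\vol\bigl(E\cap B_t(p)\bigr)\ge\chi^m\mathcal L(t/3,\mu/\Lambda)=\mathcal L(\chi t/3,\chi\mu/\Lambda)\ge\mathcal L(\eta/2,\rho_1),
\]
where the last step uses $\chi\ge1-\rho_1/\tau=\rho_1\Lambda/\mu$.
\end{proof}

\end{document}
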